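\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\wo}{\mathring{w}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
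\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Elastic hinges in tape springs]{Elastic hinges in tape springs:\\ a derivation from three-dimensional nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\Gamma$-limit of three-dimensional nonlinear elasticity for a long, transversely curved shallow shell, at the energy scale at which it folds. The cross-section is any smooth symmetric arc whose curvature $k$ is almost everywhere nonzero. Rotations are finite and no kinematic assumption is made.

The limit is a beam with hinges. Its curvature is a measure, and its energy is explicit and has linear growth. A hinge costs $D(\|k\|_{L^2}\mp\nu\int k)$ per unit angle, according to the sense of bending. For a circular section these are the classical fold propagation moments, which are thereby shown to be optimal among all deformations. The centerline is governed by an elastica with hinges, whose energy reduces to the total curvature for thinner shells. The hinge model is also the $\Gamma$-limit of the von K\'arm\'an energy.
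\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A tape measure responds to a small bending moment like a stiff beam. Under a larger one it forms a fold: the cross-section flattens over a short stretch, and further rotation takes place there at constant moment. The material remains elastic, although the structure behaves as if it had a plastic hinge.

The mechanical theory of this effect goes back to Wuest \cite{Wuest}, Mansfield \cite{Mansfield} and Calladine \cite{Calladine}; see Seffen and Pellegrino \cite{SP}. For a circular section of opening angle $\alpha$, it predicts that a fold grows at a moment equal to $(1\mp\nu)\alpha$ times the plate stiffness, where $\nu$ is Poisson's ratio. The prediction rests on an assumed shape of the fold, or on a Maxwell construction among states that are uniform along the tape. Finer one-dimensional models have been obtained from kinematic assumptions \cite{Guinot} and from formal expansions \cite{KAL}.

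The problem of deriving hinges by $\Gamma$-convergence was taken up by Paroni and Picchi Scardaoni. In \cite{PS24} they obtained a beam with hinges from a two-dimensional energy that is stronger than the usual shell energies. In \cite{PS25} they turned to the more realistic von K\'arm\'an energy. The limits found there are a string with torsional and lateral stiffness and a smooth nonlinear beam, and neither contains a hinge energy. The rod and ribbon theories derived from three-dimensional elasticity in \cite{FMP,Davoli,MM} do not contain one either. We know of no derivation of the hinge of a tape spring from the von K\'arm\'an energy or from three-dimensional elasticity.

This paper gives both. We consider a homogeneous isotropic body and let its opening angle, its thickness-to-width ratio and its width-to-length ratio tend to zero together. The first result, Theorem \ref{thm:angle}, concerns the bending angle $\theta$, a primitive of the longitudinal curvature. The $\Gamma$-limit is
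\[
\int_0^1 f(\theta')\,ds+M_+\,(D^s\theta)^+\big((0,1)\big)+M_-\,(D^s\theta)^-\big((0,1)\big),\qquad
M_\pm=D\Big(\|k\|_{L^2}\mp\nu\int k\Big),
\]
on functions of bounded variation. Here $k$ is the curvature profile of the section and $D$ is the plate modulus. The convex function $f$ is explicit. It is quadratic near the origin and affine, with slopes $\pm M_\pm$, far from it. For some sections there is a further branch in between, produced by fine oscillations of the twist.

The second result, Theorem \ref{thm:shape}, concerns the deformation itself. The limit is an inextensible space curve whose tangent has bounded variation. At this energy scale the tape can twist at no cost, so a corner costs $\min\{M_+,M_-\}$ times its angle. When the elastic compliance vanishes in the limit, the energy is a multiple of the total curvature. The third result, Theorem \ref{thm:vk}, is the counterpart of the first for the von K\'arm\'an energy. It applies to the functional of \cite{PS25}, at a higher energy level than the one studied there.

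The main difficulty is the lower bound. The curvature is of order one in a fold and vanishingly small elsewhere, and both regions contribute to the energy. We must bound the total rotation, which is linear in the curvature, by the energy, which is quadratic, and the constant must be sharp at all intermediate amplitudes. To do so we test an exact form of the Gauss equation with the Airy stress function of the bent beam. We then work on pieces of the tape that are a fixed large number of widths long, and normalize each piece by its own energy. The possible limits are linearized isometries and developable surfaces, and one inequality (Lemma \ref{lem:key}) covers both.

We rely on the rigidity and strain analysis of Friesecke, James and M\"uller \cite{FJM02,FJM06} and on Pakzad's developability theorem \cite{Pakzad}. Integration along rulings is Wunderlich's method \cite{Wunderlich}. The determinant of the curvature plays a related role in the relaxation of flat ribbons \cite{FHMP}. Away from the folds, our recovery sequence is a finite-rotation version of the Vlasov kinematics found in \cite{PS25}.

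The results concern shallow sections. Moreover, to construct folds we assume that the zones in which the section flattens are shorter than the fold itself. This assumption is not used for compactness or for the lower bounds. For circular sections of positive compliance with $\nu\ge0$, Theorem \ref{thm:shape} holds without it.

Section \ref{sec:prel} lists the tools that we quote, and Section \ref{sec:prob} sets up the problem. Section \ref{sec:comp} proves the main estimate and deduces compactness. The three $\Gamma$-limits are computed in Sections \ref{sec:angle}, \ref{sec:shape} and \ref{sec:vk}. Two technical lemmas are postponed to the appendix.

\section{Preliminaries and notation}\label{sec:prel}

We write $I\coloneqq(0,1)$ and $W\coloneqq(-\frac12,\frac12)$. The standard basis of $\R^3$ is $(\ee_i)$, the matrix $[v]_\times$ represents $z\mapsto v\times z$, and $\angle(v,z)\in[0,\pi]$ is the angle between two vectors. Norms without a subscript are $L^2$ norms. Sequences are indexed by $\e\downarrow0$, and the index is often omitted. Constants $C$ do not depend on $\e$.

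For $\theta\in BV(I)$ we write $D\theta=\theta'\cL+D^s\theta$, where $\cL$ is the Lebesgue measure, and $D^c\theta$ is the Cantor part. Let $f:\R\to\R$ be convex and of linear growth, with recession function $f^\infty$. If $\mu=\mu_a\cL+\mu_s$ is a finite signed measure on an interval $A$, Jensen's inequality gives
\begin{equation}\label{jensen}
|A|\,f\Big(\frac{\mu(A)}{|A|}\Big)\le\int_Af(\mu_a)\,ds+f^\infty(1)\mu_s^+(A)+f^\infty(-1)\mu_s^-(A).
\end{equation}

Let $A$ be a rectangle, let $g,u\in H^1(A)$, and let $Z$ be Lipschitz and vanish on $\partial A$. Then
\begin{equation}\label{jac}
\int_AZ(\partial_1g\,\partial_2u-\partial_2g\,\partial_1u)=-\int_Ag(\partial_1Z\,\partial_2u-\partial_2Z\,\partial_1u).
\end{equation}
In particular, the left side is sequentially continuous under weak convergence of $g$ and $u$ in $H^1(A)$.

\begin{theorem}[\cite{FJM02,FJM06}]\label{thm:fjm}
Let $A\subset\R^3$ be a bounded Lipschitz domain. For every $y\in H^1(A;\R^3)$ there is $\bar R\in SO(3)$ with $\|\nabla y-\bar R\|\le C\|\dist(\nabla y,SO(3))\|$. The constant is invariant under dilations of $A$, and is uniform over uniformly bi-Lipschitz images of a cube.
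\end{theorem}

\begin{theorem}[\cite{Pakzad}]\label{thm:pakzad}
Let $A\subset\R^2$ be an open rectangle and let $v\in H^2(A)$ satisfy $\det\nabla^2v=0$ a.e. Then $v\in C^1(A)$. For every $x\in A$, the gradient $\nabla v$ is constant either near $x$ or on a segment through $x$ with both ends on $\partial A$.
\end{theorem}

\section{The Problem}\label{sec:prob}

Let $\wo\in C^\infty(\overline W)$ be even, with $\int_W\wo=0$, and assume that
\[
k\coloneqq\wo''\ne0\quad\text{a.e. in }W.
\]
We take the width of the shell as the unit of length. The length $N=N_\e$, the thickness $h=h_\e$ and the opening parameter $\alpha=\alpha_\e$ are positive numbers. For $p\in[0,1]$ let
\begin{equation}\label{gamma}
\gamma_p(x_2)\coloneqq p\alpha\wo(0)\ee_3+\int_0^{x_2}\cos(p\alpha\wo'(t))\,\ee_2+\sin(p\alpha\wo'(t))\,\ee_3\,dt .
\end{equation}
The cross-section is $\gamma\coloneqq\gamma_1$. It has unit speed, normal $\nn\coloneqq\ee_1\times\gamma'$ and curvature $\alpha k$. Put
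\[
S\coloneqq(0,N)\times W,\qquad\Omega\coloneqq S\times(-\tfrac h2,\tfrac h2),\qquad\Phi(x)\coloneqq x_1\ee_1+\gamma(x_2)+x_3\nn(x_2).
\]
The natural configuration of the body is $\Phi(\Omega)$. We have $\nabla\Phi=R_0\Pi$, with $R_0\coloneqq(\ee_1|\gamma'|\nn)\in SO(3)$ and $\Pi\coloneqq\diag(1,1-\alpha kx_3,1)$. The numbers
\[
\lambda\coloneqq\alpha/h,\qquad\sigma\coloneqq\alpha h
\]
measure the depth of the section relative to its thickness and the strain needed to flatten it. Throughout the paper we assume
\begin{equation}\label{H1}\tag{H1}
\alpha\to0,\qquad\alpha N\to\infty,\qquad\frac{\alpha N}{\lambda^2}\to b\in[0,\infty).
\end{equation}
Thus $\lambda\to\infty$ and $h\to0$. The number $b$ will be the elastic compliance of the limit beam. For some recovery sequences we shall also use
\begin{gather}
\alpha^2\lambda\to0,\label{H2}\tag{H2}\\
\lambda^2/(\alpha N)^3\to0.\label{H3}\tag{H3}
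\end{gather}
If $b>0$, then \eqref{H3} follows from \eqref{H1}. For a tape of length $\ell$, width $w$, thickness $t$ and transverse radius $\varrho=w/\alpha$, conditions \eqref{H1} and \eqref{H2} read
\[
w\ll\varrho\ll\ell,\qquad\ell\varrho t^2/w^4\to b,\qquad t\gg w^4/\varrho^3 .
\]
An example is $\ell=1$, $w=\e$, $\varrho=\e^{1/2}$, $t=\e^{7/4}$.

The stored energy $\cW:\R^{3\times3}\to[0,\infty]$ is Borel, frame indifferent and isotropic. It vanishes on $SO(3)$, is of class $C^2$ near $SO(3)$, and satisfies $\cW\ge C^{-1}\dist^2(\cdot,SO(3))$. Its Hessian at the identity is the quadratic form
\[
Q_3(A)=\frac Y{1+\nu}\Big(|\sym A|^2+\frac\nu{1-2\nu}(\tr A)^2\Big),\qquad Y>0,\quad-1<\nu<\tfrac12 .
\]
For a symmetric $2\times2$ matrix $A$ set
\[
q(A)\coloneqq|A|^2+2\nu\det A,\qquad D\coloneqq\frac Y{12(1-\nu^2)},\qquad D_0\coloneqq(1-\nu)D,\qquad Q_2\coloneqq12D\,q .
\]
Then $Q_2(A)$ is the minimum of $Q_3$ over the symmetric matrices with upper left block $A$. It is attained when the third column is $-\frac\nu{1-\nu}(\tr A)\ee_3$. Moreover,
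\begin{equation}\label{qbounds}
Q_2(A)\ge YA_{11}^2,\qquad\tfrac D2q(A)\ge D_0A_{12}^2,
\end{equation}
with equality in the first when $A$ is a multiple of $\diag(1,-\nu)$.

We describe a deformation by its composition $y\in H^1(\Omega;\R^3)$ with $\Phi$. Its gradient on the body is then $FR_0\tran$, where $F\coloneqq\nabla y\,\Pi^{-1}$. For a Borel set $J\subset(0,N)$ define
\begin{equation}\label{energy}
\cE(J)\coloneqq\frac1{h\sigma^2}\int_{\Omega\cap\{x_1\in J\}}\cW(F)\det\Pi\,dx,\qquad\cF_\e(y)\coloneqq\alpha\,\cE\big((0,N)\big).
\end{equation}
In physical units, the elastic energy of the tape is $t^3\alpha\,\cF_\e(y)$.

Two objects will be followed in the limit. The first is the rescaled deformation
\[
\hat y(s,x_2,\xi)\coloneqq N^{-1}y(Ns,x_2,h\xi),\qquad\hat y\in\cX\coloneqq H^1(I\times W\times W;\R^3).
\]
The second is the bending angle. Since $y$ has only one derivative, its definition requires an average over distances of order $h$. Fix an even function $\chi\in C_c^\infty(-1,1)$, nonincreasing on $(0,1)$, with $\int\chi=1$. For $x'=(x_1,x_2)\in\overline S$, let $\bar F(x')$ be the average of $FR_0\tran$ over $\Omega$ with weight $z\mapsto\chi(\frac{z_1-x_1}h)\chi(\frac{z_2-x_2}h)$. Let $U(x')$ be the rotation nearest to $\bar F(x')$, and put
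\[
R=(d_1|d_2|d_3)\coloneqq UR_0 .
\]
This frame follows the longitudinal, transverse and normal directions of the deformed shell. The \emph{bending angle} of $y$ is the function $\theta$ on $\overline I$ with zero mean such that
\begin{equation}\label{theta}
\theta(s')-\theta(s)=\int_{Ns}^{Ns'}\!\!\int_Wd_3\cdot\partial_1d_1\,dx_2\,dx_1 .
\end{equation}
We use this definition when $\dist(\bar F,SO(3))<\frac12$ on $\overline S$, and set $\theta=0$ otherwise. By Lemma \ref{lem:rig}, the second case does not occur at bounded energy for small $\e$.

\subsection{Geometric Quantities}

Let $\bar k\coloneqq\int_Wk$ and $k_*\coloneqq\|k\|_{L^2(W)}\ge|\bar k|$. Define the positive constants and the interval
\begin{equation}\label{Mpm}
M_\pm\coloneqq D(k_*\mp\nu\bar k),\qquad M_*\coloneqq\min\{M_+,M_-\},\qquad\cM\coloneqq[-M_-,M_+].
\end{equation}
Put
\[
P(x_2)\coloneqq\frac{x_2^2}2-\frac1{24},\qquad c_0\coloneqq\frac{\int_WP\wo}{\|\wo\|^2},\qquad P^\perp\coloneqq P-c_0\wo,\qquad m(M)\coloneqq\frac{(c_0M-D_0)^+}{\|P^\perp\|^2}.
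\]
If $P^\perp=0$ we set $m\coloneqq0$. In that case $k=1/c_0$ is constant, and \eqref{Mpm} gives $c_0M\le D_0$ for all $M\in\cM$.

For $M\in\cM$ let $\psi_M$ be the solution of
\[
\psi_M''=\frac M{\|\wo\|^2}\wo-m(M)P^\perp,\qquad\psi_M=\psi_M'=0\ \text{ on }\partial W.
\]
It exists because the right side is orthogonal to $1$ and $x_2$. It is the Airy stress function of a tape carrying the moment $M$. The map $M\mapsto\psi_M$ is Lipschitz with values in $C^2(\overline W)$, and $\psi_0=0$. Integrating by parts twice, we find
\begin{equation}\label{psi}
\int_Wk\psi_M=M,\qquad\int_W\psi_M=\min\{c_0M,D_0\}\le D_0 .
\end{equation}
The complementary energy
\[
c(M)\coloneqq\frac{\|\psi_M''\|^2}{2Y}=\frac1{2Y}\Big(\frac{M^2}{\|\wo\|^2}+m(M)^2\|P^\perp\|^2\Big)
\]
is convex and $C^1$, with minimum $c(0)=0$. Set $\hat c(M)\coloneqq\max\{c(M),c(-M)\}$. The limit energy densities are
\begin{equation}\label{f}
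f(\kappa)\coloneqq\max_{M\in\cM}\{M\kappa-b\,c(M)\},\qquad\hat f(\kappa)\coloneqq\max_{|M|\le M_*}\{M\kappa-b\,\hat c(M)\}.
\end{equation}
We have $f^\infty(\kappa)=M_+\kappa^++M_-\kappa^-$. By convex duality, $\hat f$ is the convex envelope of $\min\{f(\kappa),f(-\kappa)\}$. The next lemma splits $f$ into twisting, stretching and folding.

\begin{lemma}\label{lem:split}
Every $\kappa\in\R$ can be written as $\kappa_e+\kappa_p$, with $|\kappa|=|\kappa_e|+|\kappa_p|$, in such a way that for some $\tau_e\ge0$
\[
f(\kappa)=D_0\tau_e^2+\frac Y{2b}\|\kappa_e\wo-\tau_e^2P\|^2+f^\infty(\kappa_p).
\]
If $b=0$, then $\kappa_e=\tau_e=0$ and the middle term is omitted.
\end{lemma}

\begin{proof}
The case $b=0$ is clear. Let $b>0$, let $M$ attain the maximum defining $f(\kappa)$, and set $\kappa_e\coloneqq bc'(M)$ and $\tau_e^2\coloneqq b\,m(M)/Y$. The number $\kappa_p\coloneqq\kappa-\kappa_e$ vanishes unless $M$ is an endpoint of $\cM$, and $M\kappa_e,M\kappa_p\ge0$. Hence $|\kappa|=|\kappa_e|+|\kappa_p|$ and $M\kappa_p=f^\infty(\kappa_p)$.

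Since $Yc'(M)=M/\|\wo\|^2+c_0m(M)$, we have $\kappa_e\wo-\tau_e^2P=\frac bY\psi_M''$. So the middle term equals $bc(M)$. Multiplying the same identity by $\psi_M''$ and using \eqref{psi}, we get $M\kappa_e-D_0\tau_e^2=2bc(M)$. Therefore $f(\kappa)=D_0\tau_e^2+bc(M)+M\kappa_p$.
\end{proof}

\section{Compactness}\label{sec:comp}

In this section only \eqref{H1} is assumed, and $(y_\e)$ is a sequence with
\begin{equation}\label{bounded}
\sup_\e\cF_\e(y_\e)<\infty .
\end{equation}

\subsection{The moving frame}

Let $\bar y$ be the average of $y$ over $x_3$. For $i,j\in\{1,2\}$ define
\[
B_{ij}\coloneqq\frac{d_3\cdot\partial_id_j}\alpha,\qquad K\coloneqq B-k\,\ee_2\otimes\ee_2,\qquad\omega_i\coloneqq\frac{d_2\cdot\partial_id_1}\alpha,
\]
and define the $2\times3$ matrix $G$ by
\begin{equation}\label{G}
\partial_i\bar y=d_i+\sigma\sum_{j=1}^3G_{ij}d_j .
\end{equation}
Thus $K$ is the change of curvature and $G$ is the membrane strain. The entries $(3,j)$ and $(2,1)$ of the skew matrix
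\begin{equation}\label{skew}
R\tran\partial_iR-R_0\tran\partial_iR_0=R_0\tran U\tran\partial_iU\,R_0
\end{equation}
are $\alpha K_{ij}$ and $\alpha\omega_i$. We use $\xi=x_3/h\in W$ as thickness variable.

\begin{lemma}\label{lem:rig}
For small $\e$, the field $U$ is well defined and smooth on $\overline S$. If $J\subset(0,N)$ is an interval and $J^+$ is its $1$-neighborhood in $(0,N)$, then
\[
\frac1{\sigma^2}\int_{J\times W\times W}|F-R|^2\,dx'd\xi+\int_{J\times W}\frac{|\nabla U|^2}{\alpha^2}+|K|^2+|\omega|^2+|G|^2\,dx'\le C\cE(J^+),
\]
where $C$ depends only on $\cW$, $\wo$ and $\chi$. In particular, on all of $S$,
\begin{equation}\label{global}
\|K\|^2+\|\omega\|^2+\|G\|^2\le C/\alpha,\qquad\|\nabla U\|^2\le C\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We follow \cite{FJM06}. For $x'\in S$ let $A\coloneqq\{z\in\Omega:|z'-x'|_\infty<2h\}$ and $e_A\coloneqq\int_A\cW(F)$. By \eqref{bounded}, $e_A\le Ch\sigma^2/\alpha=C\alpha h^3$. Theorem \ref{thm:fjm} on $\Phi(A)$ gives a rotation $\bar R$ with $\int_A|FR_0\tran-\bar R|^2\le Ce_A$. Hence
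\[
|\bar F(z')-\bar R|^2+h^2|\nabla\bar F(z')|^2\le Ch^{-3}e_A\le C\alpha\qquad\text{if }|z'-x'|_\infty\le h .
\]
The projection onto $SO(3)$ is smooth near $SO(3)$, so $U$ is smooth and satisfies the same bounds. Summing over a cover of $J\times W$ by such squares, with bounded overlap, gives the estimates for $F-R$ and $\nabla U$. Those for $K$ and $\omega$ follow from \eqref{skew}. That for $G$ follows from $\partial_i\bar y-d_i=\int_W(F-R)\Pi\ee_i\,d\xi$.
\end{proof}

We need the compatibility equations with errors that are controlled by the local energy, however small that energy is.

\begin{lemma}\label{lem:gc}
There is a vector field $E$ with $|E|\le C|G|(1+|K|+|\omega|)$ such that, in distributions,
\begin{align}
(\omega_1,\ \omega_2,\ K_{21}-K_{12})_j&=h(\partial_1G_{2j}-\partial_2G_{1j})+h\alpha E_j,\qquad j=1,2,3,\label{torsion}\\
\partial_2K_{11}-\partial_1K_{21}&=\alpha(\omega_2K_{12}-\omega_1K_{22})-\alpha k\omega_1 .\label{codazzi}
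\end{align}
If $\Psi\in C^2(\overline S)$ and $\Psi$, $\nabla\Psi$ vanish on $\partial S$, then
\begin{equation}\label{gauss}
\Big|\int_S\Psi(kK_{11}+\det K)+\frac1\lambda\int_S\sum_{i,j\le2}G_{ij}(\cof\nabla^2\Psi)_{ij}\Big|\le h\int_S|\nabla\Psi||E| .
\end{equation}
\end{lemma}

\begin{proof}
The frame satisfies
\[
\partial_id_1=\alpha(\omega_id_2+B_{i1}d_3),\quad\partial_id_2=\alpha(-\omega_id_1+B_{i2}d_3),\quad\partial_id_3=-\alpha(B_{i1}d_1+B_{i2}d_2).
\]
Taking the curl of \eqref{G} gives
\[
\alpha\big(\omega_1d_1+\omega_2d_2+(B_{21}-B_{12})d_3\big)=\sigma\sum_j\big(\partial_1(G_{2j}d_j)-\partial_2(G_{1j}d_j)\big).
\]
This is \eqref{torsion}, where $E$ collects the terms in which the frame is differentiated. The $d_3$-component of $\partial_2\partial_1d_1=\partial_1\partial_2d_1$ is \eqref{codazzi}, and the $d_2$-component is $\alpha\det B=\partial_2\omega_1-\partial_1\omega_2$. Insert \eqref{torsion} in the latter and note that $\det B=kK_{11}+\det K$. This gives \eqref{gauss} for $\Psi\in C_c^\infty(S)$. The general case follows by approximation in $H^2\cap W^{1,\infty}$.
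\end{proof}

For $L\ge1$ put $S_L\coloneqq(-2L,2L)\times W$ and $\chi_L(x_1)\coloneqq\chi(x_1/L)$. We now identify the limits of a piece of fixed length, normalized by its own energy.

\begin{lemma}\label{lem:local}
Fix $L\ge1$. Let $z_\e\in(3L,N-3L)$ and $a_\e>0$ satisfy
\[
\cE\big((z_\e-3L,z_\e+3L)\big)\le a_\e^2,\qquad a_\e\to a\in[0,\infty),
\]
and translate $z_\e$ to the origin. There are $\varphi\in H^2(S_L)$ and $G^0\in L^2(S_L;\R^{2\times3})$, with $\|\nabla^2\varphi\|+\|G^0\|\le C$ and $C$ independent of $L$, such that along a subsequence:
\begin{enumerate}[(i)]
\item $K/a_\e\weak\nabla^2\varphi$ and $G/a_\e\weak G^0$ in $L^2(S_L)$;
\item $a_\e^{-2}\int Z\det K\to\int Z\det\nabla^2\varphi$ for every Lipschitz $Z$ vanishing on $\partial S_L$;
\item $k\,\partial_{11}\varphi+a\det\nabla^2\varphi=0$ a.e.;
\item $\displaystyle\liminf_{\e\downarrow0}a_\e^{-2}\int\chi_L\,d\cE\ge\int_{S_L}\chi_L\Big(\frac Y2(G^0_{11})^2+\frac D2q(\nabla^2\varphi)\Big)$.
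\end{enumerate}
\end{lemma}

\begin{proof}
The uniform bound and the weak convergence of $G/a_\e$ come from Lemma \ref{lem:rig}. By Poincar\'e's inequality, after a rigid rotation of $y$ the field $V\coloneqq(U-\Id)/(\alpha a_\e)$ is bounded in $H^1(S_L)$. We may assume that $V\weak V^0$ and $U\to\Id$ a.e. Also $R_0\to\Id$ uniformly. The skew matrices $A_i\coloneqq R_0\tran U\tran\partial_iV\,R_0$ therefore converge weakly to $\partial_iV^0$, and \eqref{skew} gives $K_{ij}/a_\e\weak\partial_iV^0_{3j}$. By \eqref{torsion} this limit is symmetric, so it is a Hessian. This proves (i).

Since the $A_i$ are skew,
\[
a_\e^{-2}\det K=(A_1\tran A_2-A_2\tran A_1)_{12}=\big(R_0\tran(\partial_1V\tran\partial_2V-\partial_2V\tran\partial_1V)R_0\big)_{12}.
\]
The entries of the inner matrix are sums of Jacobians and are bounded in $L^1$. Thus (ii) follows from \eqref{jac} and the skewness of $\partial_iV^0$. Dividing \eqref{gauss} by $a_\e$ and using $\lambda\to\infty$, $h\to0$, we obtain (iii).

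For (iv), we may assume that $X\coloneqq(R\tran F-\Id)/(\sigma a_\e)\weak X^0$ in $L^2(S_L\times W)$. The function $g\coloneqq y-\bar y-x_3d_3$ has zero mean in $x_3$, and $\partial_3g=(F-R)\ee_3$. Hence $g/(\sigma a_\e)=O(h)$ in $L^2(S_L\times W)$. For $i=1,2$,
\[
\partial_ig=(F-R)\Pi\ee_i-\sigma\sum_{j\le3}G_{ij}d_j+\sigma\xi\sum_{j\le2}K_{ij}d_j .
\]
Dividing by $\sigma a_\e$ and passing to the limit gives $X^0_{ji}=G^0_{ij}-\xi\,\partial_{ij}\varphi$ for $i,j\le2$. On the set $\{|X|\le\sigma^{-1/2}\}$, whose complement has measure tending to zero, we have uniformly
\[
(\sigma a_\e)^{-2}\cW(F)=\tfrac12Q_3(X)+o(1)|X|^2 .
\]
By weak lower semicontinuity, the left side of (iv) is at least
\[
\frac12\int_{S_L\times W}\chi_LQ_2(\sym (G^0_{ij})_{i,j\le2}-\xi\nabla^2\varphi).
\]
Integrate in $\xi$ and use \eqref{qbounds}.
\end{proof}

\subsection{An inequality on long rectangles}

The next lemma determines the constants $M_\pm$. For a circular section, with the constant $M/k$ in place of $\psi_M$, its integrand would be nonnegative pointwise. For the weight $\psi_M$ and for general sections we use the geometry of developable surfaces.

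\begin{lemma}\label{lem:key}
There are $L_0$ and $C$ with the following property. Let $L\ge L_0$, $a\ge0$ and $M\in\cM$. If $\varphi\in H^2(S_L)$ satisfies $k\,\partial_{11}\varphi+a\det\nabla^2\varphi=0$ a.e., then
\begin{equation}\label{key}
\int_{S_L}\chi_L\Big(\frac D2q(\nabla^2\varphi)+\psi_M\det\nabla^2\varphi\Big)\ge-CL^{-1/20}\int_{S_L}|\nabla^2\varphi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We denote derivatives by subscripts, and put $e\coloneqq\int_{S_L}|\nabla^2\varphi|^2$ and $\delta\coloneqq L^{-1/5}$.

\textit{Step 1. The inequality holds if}
\begin{equation}\label{thin}
|\varphi_{11}|\le\delta|\nabla^2\varphi|\quad\text{a.e. in }(-L,L)\times W.
\end{equation}
Let $\rho(x_2)\coloneqq6(\frac14-x_2^2)$, so that $\int_W\rho=1$. Set
\[
g\coloneqq\varphi_2-\int_W\rho\varphi_2\,dx_2,\qquad\tau\coloneqq\int_W\rho\varphi_{12}\,dx_2 .
\]
Then $\|g\|^2+\|\tau\|^2\le Ce$, $g_1=\varphi_{12}-\tau$ and $\int_W\rho g_1\,dx_2=0$. By \eqref{jac} with $u=\varphi_1$ and $Z=\chi_L\rho$,
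\[
\int\chi_L\rho\,g_1^2=\int\chi_L\rho\,g_1\varphi_{12}=\int\chi_L\rho\,\varphi_{22}\varphi_{11}-\int g(\chi_L'\rho\,\varphi_{12}-\chi_L\rho'\varphi_{11})\le C\delta e .
\]
Consider the weight $\zeta\coloneqq D_0\min\{1,\delta^{-1/4}\rho\}-\psi_M$. We have $|\zeta|\le C\delta^{-1/4}\rho$, and $\int_W\zeta\ge-C\delta^{1/4}$ by \eqref{psi}. By \eqref{qbounds} and \eqref{thin}, the left side of \eqref{key} is at least
\[
\int\chi_L\zeta\varphi_{12}^2-C\delta e=\int_W\zeta\,dx_2\int\chi_L\tau^2dx_1+\int\chi_L\zeta g_1(\varphi_{12}+\tau)-C\delta e\ge-C\delta^{1/4}e .
\]

If $a=0$, then $\varphi_{11}=0$ because $k\ne0$ a.e., and we are done. If $a>0$, we replace $\varphi$ by $a\varphi$ and may assume $a=1$. Then $v\coloneqq\wo+\varphi$ satisfies $\det\nabla^2v=0$, and we can use its rulings, described in Lemma \ref{lem:rulings}.

\textit{Step 2. If $e\le L^{-1/2}$, then \eqref{thin} holds.}
Suppose that a ruling meets $(-L,L)\times W$ and has direction $(\eta_0,1)$ with $|\eta_0|\le L^{1/5}$. For large $L$ it joins the two long sides. Let $A$ be the parallelogram of points with $|x_2|<\frac14$ that lie to its right, at horizontal distance less than $1$. A ruling that meets $A$ cannot cross the first one, so it has direction $(\eta,1)$ with $|\eta-\eta_0|\le4$. Hence $|v_{22}|\le(L^{1/5}+4)|v_{12}|$ a.e. in $A$. Since $k=v_{22}-\varphi_{22}$ and $v_{12}=\varphi_{12}$,
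\[
0<\int_{-1/4}^{1/4}k^2\le(L^{1/5}+5)^2L^{-1/2},
\]
which is false for large $L$. So every ruling meeting $(-L,L)\times W$ has direction $(1,\eta)$ with $|\eta|\le\delta$. This gives $|v_{11}|\le\delta|v_{12}|$ a.e. there, and \eqref{thin} follows.

\textit{Step 3. If $A$ is the region between two rulings that join the long sides, then}
\begin{equation}\label{trapezoid}
\frac D2\int_Aq(\nabla^2\varphi)\ge M\int_A\varphi_{11}.
\end{equation}
We have $q(\nabla^2\varphi)=|\nabla^2v|^2-2k(v_{22}+\nu v_{11})+k^2$. In the coordinates of Lemma \ref{lem:rulings}(iii), $\int_A\varphi_{11}=\int u\,ds$ and
\[
\int_Aq(\nabla^2\varphi)=\iint\frac{u^2(1+\eta^2)^2}{1+x_2\eta'}-2ku(\eta^2+\nu)+k^2(1+x_2\eta')\,dx_2\,ds .
\]
Jensen's inequality gives $\int_W(1+x_2\eta')^{-1}dx_2\ge1$, and $\int_Wx_2k^2=0$ because $k$ is even. The inner integral is therefore at least
\[
u^2(1+\eta^2)^2+k_*^2-2\bar ku(\eta^2+\nu)\ge2k_*|u|(1+\eta^2)-2\bar ku(\eta^2+\nu)\ge2(k_*|u|-\nu\bar ku).
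\]
Since $D(k_*|u|-\nu\bar ku)=M_+u^++M_-u^-\ge Mu$, we obtain \eqref{trapezoid}.

\textit{Step 4. The case $e>L^{-1/2}$.}
Let $J\coloneqq(-t,t)$ with $0<t<L$. The rulings whose closure lies in $J\times\overline W$ join the long sides and are ordered from left to right. Let $A$ be the union, possibly empty, of the open regions between pairs of them. It is the union of an increasing sequence of such regions, so \eqref{trapezoid} holds for $A$. It contains all of these rulings except at most two.

Thus, at a.e. point of $(J\times W)\setminus A$, either $\nabla^2v=0$ or the point lies on a ruling that reaches $\{|x_1|=t\}$. The slope of such a ruling is at most $1/(t-|x_1|)$ in absolute value, so $|\varphi_{11}|\le|\varphi_{12}|/(t-|x_1|)$ there. It follows that
\[
\int_{J\times W}\frac D2q(\nabla^2\varphi)-M\varphi_{11}\ge-C\int_{J\times W}\min\Big\{1,\frac1{t-|x_1|}\Big\}|\nabla^2\varphi| .
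\]
Multiply by $-\chi_L'(t)\in[0,C/L]$ and integrate over $t\in(0,L)$. This yields
\[
\int\chi_L\Big(\frac D2q(\nabla^2\varphi)-M\varphi_{11}\Big)\ge-C\frac{\log L}L\int_{S_L}|\nabla^2\varphi|\ge-C\frac{\log L}{L^{1/2}}e^{1/2}.
\]
Finally, $\psi_M\det\nabla^2\varphi=-k\psi_M\varphi_{11}$. By \eqref{psi}, $k\psi_M-M$ has a primitive $Z(x_2)$ vanishing on $\partial W$, and
\[
\Big|\int\chi_L(k\psi_M-M)\varphi_{11}\Big|=\Big|\int\chi_L'Z\varphi_{12}\Big|\le CL^{-1/2}e^{1/2}.
\]
Since $e^{1/2}\le L^{1/4}e$, the left side of \eqref{key} is at least $-CL^{-1/4}(\log L)\,e$.
\end{proof}

\subsection{The main estimate}

We first transfer Lemma \ref{lem:key} to the three-dimensional body.

\begin{lemma}\label{lem:window}
For every $\delta>0$ there is $L$ such that, for all small $\e$, all $z\in(3L,N-3L)$ and all $M\in\cM$,
\begin{equation}\label{window}
\int_S\chi_L(x_1-z)\,k\psi_MK_{11}\le\int\chi_L(x_1-z)\,d\cE+\frac L{\lambda^2}c(M)+\delta\Big(\cE\big((z-3L,z+3L)\big)+\frac L{\lambda^2}\Big).
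\end{equation}
\end{lemma}

\begin{proof}
Fix $L\ge L_0$, and suppose that \eqref{window} fails along a subsequence, at points $z_\e$ and for moments $M_\e\to M$. Let $a_\e^2$ be the quantity multiplying $\delta$. The left side is at most $CL^{1/2}a_\e$ and exceeds $\delta a_\e^2$, so $(a_\e)$ is bounded. We may assume that Lemma \ref{lem:local} applies and that $(\lambda a_\e)^{-1}\to t\in[0,L^{-1/2}]$.

Use \eqref{gauss} with $\Psi=\chi_L\psi_{M_\e}$ and divide by $a_\e^2$. The error tends to zero, because $h/a_\e\le h\lambda=\alpha$. So the left side of \eqref{window}, divided by $a_\e^2$, converges to
\[
-\int\chi_L\psi_M\det\nabla^2\varphi-t\int\chi_L\psi_M''G^0_{11}+O(L^{-1}).
\]
The last term contains the derivatives of $\chi_L$, whose $L^2$ norms are $O(L^{-1/2})$. By Lemma \ref{lem:key} and Young's inequality, this limit is at most
\[
\int\chi_L\Big(\frac D2q(\nabla^2\varphi)+\frac Y2(G^0_{11})^2\Big)+Lt^2c(M)+CL^{-1/20},
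\]
with $C$ independent of $L$. By Lemma \ref{lem:local}(iv), the lower limit of the right side of \eqref{window}, divided by $a_\e^2$, is at least the same expression with $\delta$ in place of $CL^{-1/20}$. This is a contradiction if $L$ is large.
\end{proof}

For a function $\zeta$ on $S$ we write $\langle\zeta\rangle\coloneqq\int_W\zeta\,dx_2$.

\begin{lemma}\label{lem:linear}
\begin{enumerate}[(i)]
\item If $Z_\e\in H^1_0(S)$, $|Z_\e|\le C$ and $\|\nabla Z_\e\|^2\le CN$, then $\int_SZ_\e\omega_1=O(1)$.
\item If $\zeta_\e$ is Lipschitz and vanishes near the short sides of $S$, $|\zeta_\e|\le C$ and $\|\partial_1\zeta_\e\|\le C$, then $\alpha\int_S(\zeta_\e-\langle\zeta_\e\rangle)K_{11}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{torsion} and \eqref{global}, $|\int Z\omega_1|\le Ch(N/\alpha)^{1/2}+Ch$. Since $h(N/\alpha)^{1/2}=(\alpha N)^{1/2}/\lambda$ is bounded, (i) follows. For (ii) let $Z\coloneqq\int_{-1/2}^{x_2}(\zeta-\langle\zeta\rangle)$. Then $kZ$ satisfies the hypotheses of (i). By \eqref{codazzi} and \eqref{global},
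\[
\int(\zeta-\langle\zeta\rangle)K_{11}=\int\partial_1Z\,K_{21}-\alpha\int Z(\omega_2K_{12}-\omega_1K_{22})+\alpha\int kZ\omega_1=O(\alpha^{-1/2}).\qedhere
\]
\end{proof}

Let $\theta_\e$ be the bending angle of $y_\e$. With $\rho=6(\frac14-x_2^2)$ as before, define the mean tangent and the energy measure on $\overline I$ by
\[
T_\e(s)\coloneqq\int_W\rho(x_2)\,d_1(Ns,x_2)\,dx_2,\qquad\mu_\e(A)\coloneqq\alpha\,\cE(NA).
\]

\begin{theorem}\label{thm:estimate}
There are $\delta_\e\to0$ such that, for all $0\le s<s'\le1$, all $M\in\cM$ and all $\mathbf m\in\R^3$ with $|\mathbf m|\le M_*$,
\begin{align}
M\big(\theta_\e(s')-\theta_\e(s)\big)&\le\mu_\e([s,s'])+b\,c(M)(s'-s)+\delta_\e,\label{est1}\\
\mathbf m\cdot\big(T_\e(s')-T_\e(s)\big)&\le\mu_\e([s,s'])+b\,\hat c(|\mathbf m|)(s'-s)+\delta_\e .\label{est2}
\end{align}
\end{theorem}

\begin{proof}
It suffices to obtain errors $o(1)$ when $s,s',M,\mathbf m$ depend arbitrarily on $\e$. Let $J\coloneqq(Ns,Ns')$. As functions of $x_1=Ns$, the angle and the tangent satisfy
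\begin{equation}\label{derivs}
\frac{d\theta_\e}{dx_1}=\alpha\langle K_{11}\rangle,\qquad\frac{dT_\e}{dx_1}=\alpha\langle\rho(\omega_1d_2+K_{11}d_3)\rangle .
\end{equation}
By \eqref{global} these derivatives are $O(\alpha^{1/2})$ in $L^2(0,N)$. So both functions have variation $o(1)$ on intervals of length at most $4\alpha^{-1/2}$, and we may assume that $J$ is longer than that. Let $J^-$ be obtained from $J$ by removing a length $\alpha^{-1/2}$ at each end.

\textit{Step 1.} Let $\widetilde M:(0,N)\to\cM$ be Lipschitz and vanish outside $J^-$, with $\|\widetilde M'\|\le C$. We claim that
\begin{equation}\label{dual}
\alpha\int_S\widetilde MK_{11}\le\alpha\,\cE(J)+\frac\alpha{\lambda^2}\int_Jc(\widetilde M)\,dx_1+o(1).
\end{equation}
Fix $\delta>0$ and take $L$ from Lemma \ref{lem:window}. Write \eqref{window} with $M=\widetilde M(z)$, integrate over $z\in J^-$, and multiply by $\alpha/L$. For small $\e$ all the intervals $(z-3L,z+3L)$ lie in $J$, and we get
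\[
\alpha\int_S\zeta K_{11}\le(1+6\delta)\,\alpha\cE(J)+\frac\alpha{\lambda^2}\int_Jc(\widetilde M)+\delta\frac{\alpha N}{\lambda^2},\qquad
\zeta\coloneqq\frac kL\int\chi_L(x_1-z)\psi_{\widetilde M(z)}\,dz .
\]
Since $M\mapsto\psi_M$ is Lipschitz, Lemma \ref{lem:linear}(ii) allows us to replace $\zeta$ by $\langle\zeta\rangle$. By \eqref{psi}, $\langle\zeta\rangle=L^{-1}\chi_L*\widetilde M$. Hence $\|\langle\zeta\rangle-\widetilde M\|\le CL$, and by \eqref{global} we may replace $\langle\zeta\rangle$ by $\widetilde M$. As $\delta$ is arbitrary, \eqref{dual} follows.

\textit{Step 2.} Take $g\in C_c^\infty(J^-;[0,1])$, equal to $1$ at distance greater than $1$ from $\partial J^-$, with $|g'|\le2$. The choice $\widetilde M=gM$ gives \eqref{est1}, because $c(gM)\le c(M)$. Next, by \eqref{derivs}, the left side of \eqref{est2} equals
\[
\alpha\int_Sg\rho\,(\mathbf m\cdot d_2)\,\omega_1+\alpha\int_Sg\rho\,(\mathbf m\cdot d_3)K_{11}+o(1).
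\]
In view of \eqref{global}, Lemma \ref{lem:linear} applies to both terms. The first tends to zero. The second is $\alpha\int_S\widetilde MK_{11}+o(1)$, with $\widetilde M\coloneqq g\langle\rho\,\mathbf m\cdot d_3\rangle$. We have $|\widetilde M|\le|\mathbf m|\le M_*$, $\|\widetilde M'\|\le C$ and $c(\widetilde M)\le\hat c(|\mathbf m|)$. So \eqref{dual} gives \eqref{est2}.
\end{proof}

\begin{lemma}\label{lem:compact}
Along a subsequence, $\mu_\e$ converges weakly$^*$ to a measure $\mu$ on $\overline I$, and:
\begin{enumerate}[(i)]
\item $\theta_\e\to\theta\in BV(I)$ pointwise and boundedly, and $M\,D\theta\le\mu+bc(M)\cL$ on $I$ for all $M\in\cM$;
\item $T_\e\to T\in BV(I;\mathbb S^2)$ pointwise and boundedly, and $\mathbf m\cdot DT\le\mu+b\hat c(|\mathbf m|)\cL$ on $I$ for all $|\mathbf m|\le M_*$;
\item $\mu(\{s\})\ge M_*\angle(T(s-),T(s+))$ for all $s\in I$;
\item up to translations, $\hat y_\e\to r$ strongly in $\cX$, where $r=r(s)$ and $r'=T$.
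\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{est1} with $M=\pm M_*$, the $\theta_\e$ are uniformly bounded and
\[
\limsup_{\e\downarrow0}|\theta_\e(s')-\theta_\e(s)|\le C(\mu+\cL)([s,s']).
\]
Extract a subsequence that converges at the rationals and at the atoms of $\mu$. By this inequality it converges everywhere, and the limit is in $BV(I)$. Passing to the limit in \eqref{est1}, on intervals whose ends are not atoms of $\mu$, gives (i). The same argument applies to $T_\e$.

Since $d_1=U\ee_1$, Poincar\'e's inequality and \eqref{global} give $\int_S|d_1-T_\e(x_1/N)|^2\le C\alpha$. Also $T_\e$ varies by $O(\alpha^{1/2})$ when $x_1$ varies by $1$. Hence $|T_\e|\to1$ uniformly, which completes (ii). Together with Lemma \ref{lem:rig}, the same bound shows that $\partial_s\hat y_\e=F\ee_1\to T$ in $L^2(I\times W\times W)$. The other derivatives of $\hat y_\e$ are $O(1/N)$ in $L^2$. This proves (iv).

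For (iii), take $s'<s<s''$ and $n\in\mathbb N$, and let $\beta_\e\coloneqq\angle(T_\e(s'),T_\e(s''))\to\beta$. For $0\le j\le n$ let $s_j$ be the first point of $[s',s'']$ at which $T_\e$ makes the angle $j\beta_\e/n$ with $T_\e(s')$. Then $|T_\e(s_j)-T_\e(s_{j-1})|\ge2\sin\frac\beta{2n}-o(1)$. Apply \eqref{est2} on each $[s_{j-1},s_j]$, with $\mathbf m$ of length $M_*$ along the increment, and add. In the limit,
\[
2nM_*\sin\frac\beta{2n}\le\mu([s',s''])+C(s''-s').
\]
Let $n\to\infty$, and then $s'\uparrow s$ and $s''\downarrow s$.
\end{proof}

\section{The $\Gamma$-limit for the bending angle}\label{sec:angle}

Recovery sequences will be assembled from pieces of three kinds. A \emph{block} is a sequence of smooth deformations $y$ of a piece $\{0<x_1<n\}$ of the tape, with bounded energy $\alpha\cE((0,n))$, together with smooth functions $\kappa,\tau$ on $[0,n]$ and bounded numbers $a>0$, subject to two conditions. First, with the frame $\QQ$ defined by
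\[
\QQ'=\alpha\,\QQ\,[\tau\ee_1-\kappa\ee_2]_\times,\qquad\QQ(0)=\Id,
\]
we require
\begin{equation}\label{block}
|\tau|\le Ca,\qquad|\kappa|\le Ca^2,\qquad|FR_0\tran-\QQ|\le C\alpha a,\qquad\alpha na^2\le C .
\end{equation}
Second, on the first and on the last unit of length, $\kappa=\tau=0$ and $y-\QQ\Phi$ is constant. After rigid motions, blocks can therefore be joined end to end.

\begin{lemma}\label{lem:join}
In a chain of finitely many blocks we have, uniformly, $\partial_1y=\QQ\ee_1+o(1)$ and
\[
\theta_\e(s)-\theta_\e(0)=\alpha\int_0^{Ns}\kappa\,dx_1+o(1).
\]
\end{lemma}

\begin{proof}
The first claim is contained in \eqref{block}. The same bounds give $|U-\QQ|\le C\alpha a$ on each block. Put $\tilde d_1\coloneqq\QQ\ee_1$ and $\tilde d_3\coloneqq\QQ\nn$. Then
\[
d_3\cdot\partial_1d_1-\tilde d_3\cdot\partial_1\tilde d_1=(d_3-\tilde d_3)\cdot\partial_1d_1-\partial_1\tilde d_3\cdot(d_1-\tilde d_1)+\partial_1\big(\tilde d_3\cdot(d_1-\tilde d_1)\big).
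\]
By \eqref{global} and \eqref{block}, the integral of the right side between any two sections is $O(\alpha)$. Finally, $\tilde d_3\cdot\partial_1\tilde d_1=\alpha\kappa(1+O(\alpha^2))$ and $\alpha\int|\kappa|\le C$.
\end{proof}

\begin{lemma}\label{lem:blocks}
The following blocks exist.
\begin{enumerate}[(i)]
\item \emph{Arcs.} Let $b>0$, $l>0$, $\kappa_e\in\R$ and $\tau_e\ge0$, and let $n/N\to l$. There is a block of length $n$ with $\alpha\int_0^{Ns}\kappa\to\kappa_es$ and $\QQ(Ns)\to\exp(-\kappa_es[\ee_2]_\times)$ uniformly, whose energy tends to
\[
l\Big(D_0\tau_e^2+\frac Y{2b}\|\kappa_e\wo-\tau_e^2P\|^2\Big).
\]
\item \emph{Twists.} Assume \eqref{H3} and let $(\beta_\e)$ be bounded. There is a block of length $o(N)$ with $\QQ(n)=\exp(\beta_\e[\ee_1]_\times)$, whose energy tends to $0$.
\item \emph{Folds.} Assume \eqref{H2} and let $\beta_\e\to\beta$. There is a block of length $o(N)$ with $\tau=0$ and $\alpha\int_0^n\kappa=\beta_\e$, whose energy tends to $f^\infty(\beta)$.
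\end{enumerate}
\end{lemma}

\begin{proof}
In each case we construct a midsurface $u$ and extend it through the thickness by Lemma \ref{lem:solid}.

\textit{Step 1. A common ansatz for arcs and twists.}
Suppose that $a\to0$, that $\lambda a^2$ is bounded, that $|\tau|\le Ca$ and $|\kappa|\le Ca^2$, and that the derivatives of $\kappa$ and $\tau$ of orders one to three are $o(a^2)$. Define the warping function $\varpi(x_2)$ by $\alpha\varpi'=-(\ee_1\times\gamma)\cdot\gamma'$ and $\varpi(0)=0$. By \eqref{gamma} it is bounded together with its derivatives. Put $g\coloneqq\kappa\wo-\tau^2P$ and
\[
u\coloneqq\int_0^{x_1}\Big(1-\frac{\alpha^2\tau^2}{24}\Big)\QQ\ee_1\,dt+\QQ\Big(\gamma+\alpha^2\tau\varpi\,\ee_1+\alpha^2\nu\,\ee_2\int_0^{x_2}g(x_1,t)\,dt\Big).
\]
Since $\gamma=(x_2+O(\alpha^2))\ee_2+(\alpha\wo+O(\alpha^3))\ee_3$,
\begin{align*}
\QQ\tran\partial_1u&=\Big(1-\frac{\alpha^2\tau^2}{24}-\alpha^2\kappa\wo\Big)\ee_1+\alpha\tau\,\ee_1\times\gamma+o(\alpha^2a^2),\\
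\QQ\tran\partial_2u&=\gamma'+\alpha^2\tau\varpi'\ee_1+\alpha^2\nu g\,\ee_2 .
\end{align*}
In $\partial_1u\cdot\partial_2u$ the two terms of order $\alpha^2a$ cancel exactly, by the choice of $\varpi$. Therefore
\[
\nabla u\tran\nabla u=\Id-2\alpha^2g\diag(1,-\nu)+o(\alpha^2a^2).
\]
The unit normal is $\QQ\nn+O(\alpha a)$, and
\[
\QQ\tran\partial_{11}u=O(\alpha a^2),\qquad\QQ\tran\partial_{12}u=\alpha\tau\nn+O(\alpha^2a^2),\qquad\QQ\tran\partial_{22}u=\alpha k\nn+O(\alpha^2a).
\]
All these expansions can be differentiated once. In the notation of Lemma \ref{lem:solid},
\[
H=-\lambda g\diag(1,-\nu)+o(\lambda a^2),\qquad\widetilde K=\tau(\ee_1\otimes\ee_2+\ee_2\otimes\ee_1)+o(a).
\]
That lemma gives the third bound in \eqref{block}, and the energy
\begin{equation}\label{arcenergy}
\alpha\int_0^nD_0\tau^2+\frac{Y\lambda^2}2\|\kappa\wo-\tau^2P\|^2_{L^2(W)}\,dx_1+o\big(\alpha n(a^2+\lambda^2a^4)\big).
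\end{equation}

\textit{Step 2. Arcs.}
Let $a\coloneqq(\alpha N)^{-1/2}$, so that $\lambda^2a^2\to1/b$. Let $\Lambda\coloneqq n/\lfloor N^{1/2}\rfloor$, so that $1/\Lambda=O(\alpha^{1/2}a)$. Choose smooth $1$-periodic functions $\vartheta_\e$ with zero mean, vanishing within distance $1/\Lambda$ of the integers, such that
\[
|\vartheta_\e|\le1,\qquad\int_0^1\vartheta_\e^2\to1,\qquad\|\vartheta_\e\|_{C^3}\le\alpha^{-1/5}.
\]
A smoothed square wave will do. Set
\[
\tau\coloneqq a\tau_e\vartheta_\e(x_1/\Lambda),\qquad\kappa\coloneqq a^2\kappa_e\vartheta_\e^2(x_1/\Lambda).
\]
Step 1 applies, and \eqref{arcenergy} and $\alpha\int_0^{Ns}\kappa$ have the stated limits. The twist angle $\phi\coloneqq\alpha\int_0^{x_1}\tau$ is $O(\alpha a\Lambda)=O(\alpha^{1/2})$. The frame $\widetilde\QQ\coloneqq\QQ\exp(-\phi[\ee_1]_\times)$ solves $\widetilde\QQ'=-\alpha\kappa\widetilde\QQ[\ee_2+O(\alpha^{1/2})]_\times$. Since $\alpha\int|\kappa|$ is bounded, $\QQ$ converges as claimed.

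\textit{Step 3. Twists.}
Let $a\coloneqq(\lambda^{2/3}\alpha N)^{-1/2}$ and $n\coloneqq1/(\alpha a)$. By \eqref{H3}, $n=o(N)$ and $\lambda^2a^3\to0$. Take $\kappa\coloneqq0$ and $\tau\coloneqq\beta_\e a\,\vartheta(x_1/n)$, where $\vartheta\in C_c^\infty(0,1)$ has integral $1$. The derivatives of $\tau$ are $O(\alpha a^2)$, so Step 1 applies. The energy is $O(a+\lambda^2a^3)$.

\textit{Step 4. Folds.}
Here $a=1$. We first flatten the section without bending the tape, over the classical transition length $\lambda^{1/2}$ (compare \cite{SWG}). Let $p(x_1)$ pass from $1$ to $0$ over this length, with $p^{(j)}=O(\lambda^{-j/2})$ and with $p$ constant near the ends. Put
\[
u\coloneqq(x_1+g)\ee_1+\gamma_{p(x_1)}(x_2),\qquad g\coloneqq-p'\int_0^{x_2}\partial_p\gamma_p\cdot\gamma_p'\,dt .
\]
By \eqref{gamma}, $\partial_p\gamma_p=O(\alpha)$ and $\partial_p\gamma_p\cdot\gamma_p'=O(\alpha^2)$. The metric coefficients are
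\[
|\partial_1u|^2=(1+\partial_1g)^2+p'^2|\partial_p\gamma_p|^2,\quad\partial_1u\cdot\partial_2u=\partial_1g\,\partial_2g,\quad|\partial_2u|^2=1+(\partial_2g)^2 .
\]
Hence $\nabla u\tran\nabla u-\Id=O(\alpha^2/\lambda)=O(\sigma)$ and $\nabla^2u=O(\alpha)$, and the same holds for their derivatives. By Lemma \ref{lem:solid} the energy of this part is $O(\alpha\lambda^{1/2})$, which tends to zero by \eqref{H2}.

We continue with the cylinder $u=r(x_1)+x_2\ee_2$, where $r'=\QQ\ee_1$, over a length $|\beta_\e|/(\alpha k_*)+O(1)$. On it we choose $\kappa$ with compact support and bounded $C^1$ norm, equal to $k_*\operatorname{sign}\beta_\e$ outside a set of bounded length, and with $\alpha\int\kappa=\beta_\e$. Here $H=0$ and $\widetilde K=\diag(\kappa,-k)$. The energy of this part tends to
\[
\frac{|\beta|}{k_*}\,\frac D2\big(2k_*^2-2\nu k_*\bar k\operatorname{sign}\beta\big)=f^\infty(\beta).
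\]
Finally we restore the section by reversing the first part. The total length is $O(1/\alpha)=o(N)$, and \eqref{block} holds.
\end{proof}

For $\theta\in L^1(I)$ define
\[
\cF(\theta)\coloneqq\begin{cases}\displaystyle\int_If(\theta')\,ds+M_+(D^s\theta)^+(I)+M_-(D^s\theta)^-(I)&\text{if }\theta\in BV(I),\\+\infty&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:angle}
Assume \eqref{H1} and \eqref{H2}. Bending angles of sequences with bounded energy are precompact in $L^1(I)$, and $\cF_\e$ $\Gamma$-converges to $\cF$ in the following sense.
\begin{enumerate}[(a)]
\item (Liminf inequality) If $\theta_\e\to\theta$ in $L^1(I)$, then $\liminf_{\e\downarrow0}\cF_\e(y_\e)\ge\cF(\theta)$.
\item (Recovery sequence) For every $\theta\in L^1(I)$ with zero mean there are deformations $y_\e$ with $\theta_\e\to\theta$ in $L^1(I)$ and $\cF_\e(y_\e)\to\cF(\theta)$.
\end{enumerate}
Compactness and (a) hold under \eqref{H1} alone.
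\end{theorem}

\begin{proof}
Compactness is part of Lemma \ref{lem:compact}.

\textit{(a) (Liminf inequality)}
We may assume that $\cF_\e(y_\e)$ has a finite limit and that Lemma \ref{lem:compact} applies. The limit is then $\mu(\overline I)$. Write $\mu=\mu_a\cL+\mu_s$. For each $M\in\cM$, part (i) of that lemma gives
\[
\mu_a\ge M\theta'-bc(M)\ \text{ a.e.},\qquad\mu_s\ge M\,D^s\theta .
\]
Taking the supremum over a countable dense set of moments, we get $\mu_a\ge f(\theta')$. Taking $M=\pm M_\pm$, we get $\mu_s\ge M_+(D^s\theta)^++M_-(D^s\theta)^-$.

\textit{(b) (Recovery sequence)}
Given $l>0$ and $\kappa\in\R$, split $\kappa$ as in Lemma \ref{lem:split}. Call a \emph{bend} the arc of length $l$ with parameters $\kappa_e,\tau_e$, followed by the fold of angle $l\kappa_p$. If $b=0$, the arc is an undeformed piece. In the limit, a bend has length $l$ and energy $lf(\kappa)$, and it turns the frame monotonically about its second axis through the angle $l\kappa$.

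Let $\theta\in BV(I)$. Divide $I$ into $j$ disjoint intervals $I_i$ of length $1/j$, and join the bends with $l=1/j$ and $\kappa=j\,D\theta(I_i)$. We shorten the arcs by $o(N)$ so that the total length is $N$. By \eqref{jensen}, the limit of the energies is at most $\cF(\theta)$. By Lemma \ref{lem:join}, the bending angles converge in $L^1(I)$ to a function $\theta^j$. Since each bend is monotone and has increment $D\theta(I_i)$, we have $\|\theta^j-\theta\|_{L^1}\le C|D\theta|(I)/j$. A diagonal argument and (a) conclude the proof. If $\theta\notin BV(I)$, approximate it in $L^1(I)$ by $BV$ functions and argue in the same way.
\end{proof}

\subsection{The moment--curvature law}

For a circular section, $k=1$ and $\wo=P$, so that $\|\wo\|^2=1/720$. If $b>0$, the limit bending moment is
\[
f'(\kappa)=\max\Big\{-(1+\nu)D,\ \min\Big\{\frac{Y\kappa}{720\,b},\ (1-\nu)D\Big\}\Big\}.
\]
In physical units the two plateaus have magnitude $(1\mp\nu)Dt^3\alpha$. These are the propagation moments for equal-sense and opposite-sense bending \cite{SP}. The folds of Lemma \ref{lem:blocks} have radius $\varrho/k_*$. For a circular section this is the transverse radius, in agreement with \cite{Calladine}.

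For other sections, $c_0M$ may exceed $D_0$ on part of $\cM$. Then, for $b>0$, the graph of $f'$ has a segment of reduced slope before the plateau. On this segment $\tau_e>0$, and the optimal arcs twist back and forth.

This happens for $k=1+\delta P$ with $\delta>0$ small. Indeed, $\bar k=1$ and $k_*=1+O(\delta^2)$, so $M_+=D_0+O(\delta^2)$. On the other hand $P=\psi''$ with $\psi\coloneqq(x_2^2-\frac14)^2/24$, and integration by parts gives $c_0=1+720\,\delta\|\psi'\|^2+O(\delta^2)$.

\section{The $\Gamma$-limit for the centerline}\label{sec:shape}

Let $\mathcal A$ be the set of $r\in\cX$ that depend only on $s$ and have tangent $T\coloneqq r'\in BV(I;\mathbb S^2)$. For $r\in\mathcal A$ define
\[
\widehat\cF(r)\coloneqq\int_I\hat f(|T'|)\,ds+M_*|D^cT|(I)+M_*\sum_{s\in I}\angle\big(T(s-),T(s+)\big),
\]
and set $\widehat\cF\coloneqq+\infty$ on $\cX\setminus\mathcal A$. If $b=0$, then $\widehat\cF(r)$ is $M_*$ times the total curvature of the curve $r$.

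\begin{theorem}\label{thm:shape}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. If $\cF_\e(y_\e)$ is bounded, then $(\hat y_\e)$ is precompact in $\cX$ up to translations. Moreover, $\cF_\e$ $\Gamma$-converges to $\widehat\cF$ in $\cX$:
\begin{enumerate}[(a)]
\item (Liminf inequality) If $\hat y_\e\to r$ in $\cX$, then $\liminf_{\e\downarrow0}\cF_\e(y_\e)\ge\widehat\cF(r)$.
\item (Recovery sequence) For every $r\in\cX$ there are deformations $y_\e$ with $\hat y_\e\to r$ in $\cX$ and $\cF_\e(y_\e)\to\widehat\cF(r)$.
\end{enumerate}
Compactness and (a) hold under \eqref{H1} alone.
\end{theorem}

\begin{proof}
Compactness is again part of Lemma \ref{lem:compact}.

\textit{(a) (Liminf inequality)}
We argue as for Theorem \ref{thm:angle}. Lemma \ref{lem:compact} shows that $r\in\mathcal A$. Its part (ii) gives $\mu_a\ge\hat f(|T'|)$ and $\mu_s\ge M_*|D^sT|$. We use the latter for the Cantor part, and part (iii) at the jumps.

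\textit{(b) (Recovery sequence)}
We may assume $r\in\mathcal A$. Let $l>0$, $\kappa\ge0$ and $\delta>0$. Since $\hat f$ is the convex envelope of $\min\{f(\cdot),f(-\cdot)\}$, there are $l_1,l_2\ge0$ and $\kappa_1,\kappa_2\in\R$ with
\[
l_1+l_2=l,\qquad l_1\kappa_1-l_2\kappa_2=l\kappa,\qquad l_1f(\kappa_1)+l_2f(\kappa_2)\le l(\hat f(\kappa)+\delta).
\]
Join a twist, the bend $(l_1,\kappa_1)$, a twist through $\pi$, and the bend $(l_2,\kappa_2)$, omitting a bend of length zero. The first twist points the normal $\QQ\ee_3$ in any desired direction orthogonal to the tangent, and the second reverses it. In the limit, this chain moves the tangent through the angle $l\kappa$ along any prescribed great circle through its initial value. Its energy is at most $l(\hat f(\kappa)+\delta)$.

Now take $T$ right continuous, and extend it by continuity to $s=0$ and $s=1$. For $1\le i\le j$ let $\beta_i\coloneqq\angle(T(\frac{i-1}j),T(\frac ij))$. If the jumps of $T$ are filled with shortest arcs, the length of the resulting spherical curve is given by the measure
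\[
|T'|\cL+|D^cT|+\sum_s\angle(T(s-),T(s+))\,\delta_s .
\]
So $\beta_i$ is at most the mass of $(\frac{i-1}j,\frac ij]$ for this measure. Join the values $T(\frac ij)$ by the chains above, with $l=\delta=1/j$ and $\kappa=j\beta_i$. By \eqref{jensen} and the monotonicity of $\hat f$ on $[0,\infty)$, the limit of the energies is at most $\widehat\cF(r)+1/j$.

By Lemma \ref{lem:join}, the rescaled deformations converge in $\cX$, up to translations, to a curve with tangent $T^j$. Since $f(\kappa)\ge M_*|\kappa|-C$, the total turning of all the bends is bounded independently of $j$. The $i$th chain starts from $T(\frac{i-1}j)$, so $\|T^j-T\|_{L^1}\le C/j$. Hence $T^j\to T$ in $L^2(I)$, and a diagonal argument concludes the proof.
\end{proof}

\begin{remark}
If $k=1$, $\nu\ge0$ and $b>0$, then Theorem \ref{thm:shape} holds under \eqref{H1} alone. Indeed, in this case $\hat f=f$ on $[0,\infty)$. For $\kappa=\kappa_e+\kappa_p\ge0$, split as in Lemma \ref{lem:split}, the arc with parameters $(\kappa,\kappa_p^{1/2})$ has energy $D_0\kappa_p+\frac Y{2b}\|\kappa_eP\|^2=f(\kappa)$ per unit length. Thus oscillating twist can replace every fold, and \eqref{H2} is not needed.
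\end{remark}

\subsection{Two examples}

The first example is the least energy needed to turn one end of the tape.

\begin{corollary}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}, and let $\bar R\in SO(3)$. The infimum of $\cF_\e(y)$, over the deformations with $y=\Phi$ on $\{x_1=0\}$ and $y-\bar R\Phi$ constant on $\{x_1=N\}$, converges to $\hat f(\angle(\ee_1,\bar R\ee_1))$.
\end{corollary}

\begin{proof}
Extend admissible deformations rigidly to $\{-N<x_1<2N\}$, at no cost. Apply compactness and the liminf inequality with $(-1,2)$ in place of $I$. The limit tangent equals $\ee_1$ on $(-1,0)$ and $\bar R\ee_1$ on $(1,2)$. So \eqref{jensen} on $[0,1]$ gives the lower bound.

For the upper bound take one chain from the preceding proof, with $l=1$. The first column of its final frame tends to $\bar R\ee_1$. Using Euler angles, we reach $\bar R$ exactly by adding a twist, a fold of angle $o(1)$, and another twist. Their energy is $o(1)$.
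\end{proof}

The second example shows that minimizers do develop hinges. Under the hypotheses of Theorem \ref{thm:shape}, let $b=0$ and load the tape in three-point bending. That is, subtract from $\cF_\e$ the work
\[
\mathsf p\,\ee_3\cdot\big(2r(\tfrac12)-r(0)-r(1)\big),\qquad\mathsf p>2M_*,
\]
where $r(s)$ is the average of $\hat y$ over the section. This term is continuous on $\cX$, invariant under translations, and bounded by $C(1+\cF_\e^{1/2})$. So almost minimizers converge, up to subsequences and translations, to minimizers of
\[
\widehat\cF(r)-\mathsf p\int_0^{1/2}\ee_3\cdot\big(T(s)-T(1-s)\big)\,ds .
\]
If $r$ has total curvature $2\beta$, this is at least $2M_*\beta-\mathsf p\sin\min\{\beta,\frac\pi2\}$, which is smallest when $\cos\beta=2M_*/\mathsf p$. Equality is attained, and it forces $\angle(T(s),T(1-s))=2\beta$ for a.e. $s<\frac12$. Every minimizer therefore consists of two straight segments joined at $s=\frac12$ by a hinge of angle $2\arccos(2M_*/\mathsf p)$.

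\section{The $\Gamma$-limit of the von K\'arm\'an energy}\label{sec:vk}

For $u\in H^1(S;\R^2)$ and $v\in H^2(S)$ let
\begin{gather*}
\mathsf S\coloneqq\sym\nabla u+\tfrac12\nabla v\otimes\nabla v-\tfrac12\nabla\wo\otimes\nabla\wo,\\
\cF^{\rm vK}_\e(u,v)\coloneqq\alpha\int_S\frac D2q(\nabla^2v-\nabla^2\wo)+\frac{\lambda^2}2Q_2(\mathsf S)\,dx',
\end{gather*}
and put $\hat v(s,x_2)\coloneqq\frac\alpha Nv(Ns,x_2)$. For $r\in H^1(I\times W)$ let $\cF^{\rm vK}(r)\coloneqq\cF(r')$ if $r$ depends only on $s$, and $\cF^{\rm vK}(r)\coloneqq+\infty$ otherwise. This functional is finite exactly on the functions of $s$ with bounded Hessian.

\begin{theorem}\label{thm:vk}
Assume \eqref{H1} and \eqref{H2}. If $\cF^{\rm vK}_\e(u_\e,v_\e)$ is bounded, then $(\hat v_\e)$ is precompact in $H^1(I\times W)$ up to affine functions. Moreover:
\begin{enumerate}[(a)]
\item (Liminf inequality) If $\hat v_\e\to r$ in $H^1(I\times W)$, then $\liminf_{\e\downarrow0}\cF^{\rm vK}_\e(u_\e,v_\e)\ge\cF^{\rm vK}(r)$.
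\item (Recovery sequence) For every $r\in H^1(I\times W)$ there are $(u_\e,v_\e)$ with $\hat v_\e\to r$ in $H^1(I\times W)$ and $\cF^{\rm vK}_\e(u_\e,v_\e)\to\cF^{\rm vK}(r)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the compatibility equation
\begin{equation}\label{sv}
\partial_{22}\mathsf S_{11}+\partial_{11}\mathsf S_{22}-2\partial_{12}\mathsf S_{12}=-\det\nabla^2v .
\end{equation}
Conversely, by Saint-Venant's theorem, every smooth pair $(\mathsf S,v)$ satisfying \eqref{sv} comes from some $u$.

\textit{Compactness and (a).}
Put $K\coloneqq\nabla^2(v-\wo)$ and $G\coloneqq\lambda\mathsf S$, and let $\alpha\cE(J)$ be the energy in $J\times W$. The bounds on $K$ and $G$ in Lemma \ref{lem:rig} are immediate. By \eqref{sv}, \eqref{gauss} holds with right side zero, and so does \eqref{codazzi}. Lemma \ref{lem:local} follows from weak compactness, \eqref{jac} and convexity. Nothing else is used in the proofs of Lemmas \ref{lem:window} and \ref{lem:linear}(ii) and of \eqref{est1}. So Lemma \ref{lem:compact}(i) and the liminf inequality of Theorem \ref{thm:angle} hold for $\theta_\e(s)\coloneqq\alpha\langle\partial_1v\rangle(Ns)$, up to additive constants.

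Subtract from $v$ an affine function so that $v$ and $\nabla v$ have zero mean. Since $\|K\|^2\le C/\alpha$, Poincar\'e's inequality gives
\[
\|\partial_s\hat v-\theta_\e\|^2+\|\partial_2\hat v\|^2\le C\alpha/N\qquad\text{on }I\times W.
\]
Compactness and (a) follow.

\textit{(b)}
We use the functions $\kappa,\tau,p$ of the bends in the proof of Theorem \ref{thm:angle}, with $p=1$ on the arcs and $p=0$ on the cylinders. Set
\[
v\coloneqq v_0(x_1)+x_2\int_0^{x_1}\tau\,dt+p\,\wo,\qquad v_0''=\kappa .
\]
On an arc, $\det\nabla^2v=\partial_{22}g+x_2k\tau'$, where $g=\kappa\wo-\tau^2P$. We solve \eqref{sv} with $\mathsf S=\diag(-g+\tilde g,\nu g)$, where $\tilde g=o(a^2)$ is obtained by integrating $-x_2k\tau'-\nu\partial_{11}g$ twice from $x_2=0$. The energy is again \eqref{arcenergy}.

On a transition, $\det\nabla^2v=pp''\wo k-p'^2\wo'^2=O(1/\lambda)$. We solve \eqref{sv} in the same way with $\mathsf S_{11}=O(1/\lambda)$ as the only nonzero entry, and the energy is $O(\alpha\lambda^{1/2})$. On a cylinder we take $\mathsf S=0$, and the energy is the one computed in Lemma \ref{lem:blocks}.

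These strains vanish near the junctions, so they define a global $u$. Moreover $\partial_s\hat v=\alpha v_0'(Ns)+o(1)$ and $\partial_2\hat v\to0$. We conclude as in Theorem \ref{thm:angle}.
\end{proof}

\begin{remark}
The energy of \cite{PS25} is defined on a strip of length $\ell$ and width $\e$, with natural shape $\e\wo(x_2/\e)$ and stretching modulus $\e^{-2\beta}$. After lengths and displacements are divided by $\e$, it equals $\cF^{\rm vK}_\e/\alpha$ with $\nu=0$, $D=1$, $N=\ell/\e$ and $12\lambda^2=\e^{2-2\beta}$. We impose no end conditions here.

For $1<\beta<\frac75$, Theorem \ref{thm:vk} applies with $\alpha=\e^{3-2\beta}$ and $b=12\ell$. For $1<\beta<3$ it applies with $b=0$ and $\alpha=\e^j$, whenever $\max\{3-2\beta,\frac{\beta-1}2\}<j<1$. In both cases a hinge costs $\|\wo''\|_{L^2(W)}$ per unit angle.
\end{remark}

\appendix

\section{Technical results}

Let $v\in H^2(S_L)$ satisfy $\det\nabla^2v=0$ a.e., and let $\mathcal O$ be the open set on which $\nabla v$ is locally constant. A \emph{ruling} is an open segment in $S_L$, with both ends on $\partial S_L$, on which $\nabla v$ is constant and which is not contained in $\mathcal O$. By Theorem \ref{thm:pakzad}, every point of $S_L\setminus\mathcal O$ lies on a ruling. The following properties are standard in the theory of \cite{Pakzad}. We prove them in the form used above.

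\begin{lemma}\label{lem:rulings}
\begin{enumerate}[(i)]
\item Distinct rulings are disjoint.
\item For a.e. $x$, either $\nabla^2v(x)=0$, or $x$ lies on a ruling whose direction is in the kernel of $\nabla^2v(x)$.
\item Let $A$ be the open region between two rulings that join the long sides and pass through $(s_-,0)$ and $(s_+,0)$, with $s_-<s_+$. There are a function $\eta$ on $[s_-,s_+]$ with Lipschitz constant at most $2$ and a function $u\in L^1(s_-,s_+)$ such that $X(s,x_2)\coloneqq(s+x_2\eta(s),x_2)$ is a locally bi-Lipschitz bijection of $(s_-,s_+)\times W$ onto $A$, and
\[
\nabla^2v\circ X=\frac{u(s)}{1+x_2\eta'(s)}\begin{pmatrix}1&-\eta(s)\\-\eta(s)&\eta(s)^2\end{pmatrix}\quad\text{a.e.}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Claim \textit{(i)}. Two crossing rulings are the diagonals of an open convex quadrilateral $A$, and $\nabla v$ has the same value $g$ on both. Every line through a point of $A$ meets an open diagonal. Hence $\nabla v=g$ on $A\setminus\mathcal O$. Since $\nabla^2v=0$ a.e. on $\{\nabla v=g\}\cup\mathcal O$, the gradient is constant on $A$. Then both rulings lie in $\mathcal O$, a contradiction.

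Claim \textit{(ii)}. For a.e. $x$, the continuous maps $z\mapsto(\nabla v(x+rz)-\nabla v(x))/r$ converge to $\nabla^2v(x)z$ in $H^1$ of the unit disk as $r\downarrow0$. Along a subsequence they converge uniformly on some circle centered at $0$. If $x$ lies on a ruling, they vanish in its direction, and so does the limit.

Claim \textit{(iii)}. By (i), the two given rulings and all rulings that meet $A$ have the form $\{(s+x_2\eta(s),x_2):x_2\in W\}$, for $s$ in a set $\Sigma\subset[s_-,s_+]$. Disjointness gives $|\eta(s)-\eta(s')|\le2|s-s'|$. Extend $\eta$ to $[s_-,s_+]$ with the same Lipschitz constant. Since $1+x_2\eta'\ge1-2|x_2|>0$, the map $X$ is a locally bi-Lipschitz bijection.

For $s\notin\Sigma$ the segment $X(s,W)$ meets no ruling, so it lies in $\mathcal O$. Therefore $\nabla v\circ X=g(s)$ for some $g\in H^1_{\rm loc}$. The chain rule gives
\[
(1+x_2\eta')(\nabla^2v\circ X)\ee_1=g',\qquad(\nabla^2v\circ X)(\eta,1)\tran=0 .
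\]
By symmetry of the Hessian, the formula holds with $u\coloneqq g_1'$. Finally, $\int|u|=\int_A|\partial_{11}v|<\infty$.
\end{proof}

The last lemma is the usual Kirchhoff--Love extension with a thickness correction, as in \cite{FJM02}. We need its error to be small relative to the amplitude of the strain.

\begin{lemma}\label{lem:solid}
Let $u:[0,n]\times\overline W\to\R^3$ be smooth immersions with unit normal $\mathbf n\coloneqq\partial_1u\times\partial_2u/|\partial_1u\times\partial_2u|$. Suppose that
\[
\nabla u\tran\nabla u=\Id+2\sigma H,\qquad\mathbf n\cdot\nabla^2u=\alpha(k\,\ee_2\otimes\ee_2+\widetilde K),\qquad\|H\|_{C^1}+\|\widetilde K\|_{C^1}\le\mathsf m,
\]
where $\mathsf m=\mathsf m_\e$ is bounded. Define
\[
y\coloneqq u+\big(x_3+\sigma h\,z(x',x_3/h)\big)\mathbf n,\qquad z(x',\xi)\coloneqq-\frac\nu{1-\nu}\int_0^\xi\tr(H-t\widetilde K)\,dt .
\]
Then $F=(\nabla u|\mathbf n)+O(\sigma\mathsf m)$ and, uniformly in $x'$,
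\[
\frac1{\sigma^2}\int_W\cW(F)\det\Pi\,d\xi=\frac12Q_2(H)+\frac D2q(\widetilde K)+o(\mathsf m^2).
\]
\end{lemma}

\begin{proof}
By Weingarten's formula, $\nabla\mathbf n=-\alpha\nabla u\,(\Id+2\sigma H)^{-1}(k\,\ee_2\otimes\ee_2+\widetilde K)$. Since $\alpha x_3=\sigma\xi$, the first two columns of $F=\nabla y\,\Pi^{-1}$ are
\[
\nabla u\,(\Id-\sigma\xi\widetilde K)+O\big((\sigma+h)\sigma\mathsf m\big),
\]
and the third is $(1+\sigma\partial_\xi z)\mathbf n$. This gives the first claim, together with $\det F>0$ and
\[
(F\tran F)^{1/2}=\Id+\sigma\begin{pmatrix}H-\xi\widetilde K&0\\0&\partial_\xi z\end{pmatrix}+o(\sigma\mathsf m).
\]
By frame indifference, Taylor's formula and the choice of $z$, we have $\sigma^{-2}\cW(F)=\frac12Q_2(H-\xi\widetilde K)+o(\mathsf m^2)$. It remains to integrate in $\xi$.
\end{proof}

\end{document}
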